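\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\vol}{Vol}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ch}{\mathrm{Ch}}
\numberwithin{equation}{section}

\title[When the barycenter condition is sufficient]{When the barycenter condition is sufficient for Chow semistability of polarized toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X_\Delta,L_\Delta)$ be the polarized toric manifold of an $n$-dimensional integral Delzant polytope $\Delta$. Ono showed that Chow semistability of $(X_\Delta,L_\Delta^i)$ forces $i\Delta$ and its set of integer points to have the same barycenter. We prove that for every anticanonically polarized toric Fano manifold this condition is equivalent to Chow polystability once $i\ge Cn^2(\log n)^{23}$, where $C$ is an absolute constant. The exponent $2$ is optimal: there are toric K\"ahler--Einstein manifolds which satisfy the condition for all $i$ and are Chow unstable for all $i\le cn^2$. We also give an effective converse for uniformly K-stable toric manifolds which need not be Fano.
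\end{abstract}

\maketitle

\section{Introduction}

Let $(X,L)$ be a polarized manifold. Each very ample power $L^i$ embeds $X$ in a projective space, and one asks for which $i$ the Chow form of the image is stable in the sense of geometric invariant theory \cite{mu}. K\"ahler geometry gives an answer for large $i$. If $c_1(L)$ contains a K\"ahler metric of constant scalar curvature (a cscK metric), then $(X,L)$ is asymptotically Chow polystable, provided that certain characters of the automorphism group vanish. This is due to Donaldson \cite{d1} for discrete automorphism groups, and to Mabuchi \cite{ma} in general; see also Futaki \cite{f1}. The proviso is needed even for toric Fano manifolds \cite{osy}.

In the toric case the obstruction has an elementary form. Let $\Delta\subset\R^n$, $n\ge2$, be an $n$-dimensional integral Delzant polytope. This means that its vertices are integer points, and that the primitive vectors $e_{v,1},\dots,e_{v,n}$ along the edges leaving any vertex $v$ form a basis of $\Z^n$. Let $(X_\Delta,L_\Delta)$ be the associated polarized toric manifold, and put $E_\Delta(i)=\#(i\Delta\cap\Z^n)$.

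\begin{thm}[Ono \cite{o1}]\label{ono}
If $(X_\Delta,L_\Delta^i)$ is Chow semistable, then
\begin{equation}\label{bar}
\sum_{z\in i\Delta\cap\Z^n}z=\frac{iE_\Delta(i)}{\vol(\Delta)}\int_\Delta x\,dx .
\end{equation}
\end{thm}

Futaki \cite{f2} identified the validity of \eqref{bar} for all $i$ with the vanishing of his characters on the torus. For a fixed $i$, Chow semistability is equivalent to an inequality for all convex functions on $i\Delta$, of which \eqref{bar} is the affine case; see \cite{o2,llsw} and, for a recent account, \cite{lsy}. Lee, Li, Sturm and Wang \cite{llsw} decided this inequality for several singular toric del Pezzo surfaces. The general converses of Theorem \ref{ono} that we know of are asymptotic. They are the Fano case \cite[Corollary 1.7]{o1}, which rests on \cite{ma,wz}, and the theorem of Lee and Yotsutani \cite{ly}, who prove by a combinatorial method that a uniformly K-stable toric manifold satisfying \eqref{bar} for all $i$ is asymptotically Chow polystable. These statements do not say how large $i$ has to be.

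In this paper we prove converses at a single level $i$, in an effective range. We begin with reflexive Delzant polytopes, whose facets are at lattice distance one from the origin. They give exactly the toric Fano manifolds with $L_\Delta=-K_{X_\Delta}$. Our main result is the following.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Let $\Delta$ be an $n$-dimensional reflexive Delzant polytope, and let $i\ge Cn^2(\log n)^{23}$ be an integer. Then the following are equivalent.
\begin{enumerate}
\item $(X_\Delta,L_\Delta^i)$ is Chow polystable.
\item $(X_\Delta,L_\Delta^i)$ is Chow semistable.
\item The equality \eqref{bar} holds for this $i$.
\end{enumerate}
\end{thm}

No K\"ahler--Einstein metric, symmetry or information about other levels is assumed. One might hope that the equivalence holds for every $i\ge1$. This is false, and the range above is optimal up to the logarithmic factor.

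\begin{thm}\label{lower}
There is an absolute constant $c>0$ such that for every $n$ some $n$-dimensional reflexive Delzant polytope $\Delta$ has the following properties: $X_\Delta$ is K\"ahler--Einstein, \eqref{bar} holds for all $i$, and $(X_\Delta,L^i_\Delta)$ is Chow unstable for all $1\le i\le cn^2$.
\end{thm}

The two sides of \eqref{bar} are polynomials in $i$ (see \cite{o1}). So \eqref{bar} holds for all $i$ if it holds for all large $i$, and we obtain the following.

\begin{cor}
Let $i_0(n)$ be the least positive integer such that every asymptotically Chow semistable toric Fano manifold $(X,-K_X)$ of dimension $n$ is Chow polystable at all levels $i\ge i_0(n)$. Then $i_0(n)=n^{2+o(1)}$.
\end{cor}

We next allow any polarization. Write
\[
\Delta=\{x\mid y_a(x)\ge0,\ a=1,\dots,N\},\qquad y_a(x)=\langle x,u_a\rangle+c_a,
\]
where $u_a$ is the primitive inner normal of the facet $F_a$. Let $d\sigma$ be the Lebesgue measure on a face, normalized by the lattice of that face, and put $A=\sigma(\partial\Delta)/\vol(\Delta)$. We use two parameters. The first is a number $r>0$ such that
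\begin{equation}\label{r}
y_a(v)\ge r\Bigl(1+\sum_{j=1}^n|\langle e_{v,j},u_a\rangle|\Bigr)
\quad\text{for all $a$ and all vertices } v\notin F_a .
\end{equation}
Such an $r$ always exists. The second is a number $\delta>0$ such that, for some interior point $x_0$,
\begin{equation}\label{delta}
\int_{\partial\Delta}f\,d\sigma-A\int_\Delta f\,dx\ge\delta\int_\Delta f\,dx
\end{equation}
for all continuous convex $f\ge0$ with $f(x_0)=0$. Uniform K-stability in Donaldson's form \cite{d2} bounds the left side below by $\lambda\int_{\partial\Delta}f\,d\sigma$ with $\lambda>0$, and so gives \eqref{delta} with $\delta=\lambda A$. In particular $\delta$ exists whenever $c_1(L_\Delta)$ contains a cscK metric \cite{cls}.

\begin{thm}\label{general}
There is an absolute constant $C$ with the following property. Let $\Delta$ be an integral Delzant polytope satisfying \eqref{r} and \eqref{delta} with $r,\delta\in(0,1]$, and put $M=(n^2+N/r)^2/\delta$. Then the three conditions of Theorem \ref{main} are equivalent for every $i\ge CM(\log M)^2$.
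\end{thm}

\begin{rem}
Outside the Fano case no bound in terms of $n$ alone is possible, even for cscK manifolds (Remark \ref{nonfano}). We do not claim that the bound in Theorem \ref{general} is sharp. We have not been able to decide whether the logarithmic factor in Theorem \ref{main} can be removed, and its exponent has not been optimized.
\end{rem}

Section 2 recalls the convex function criterion and a theorem of Reis and Rothvoss on lattice coverings. In Section 3 we construct a random rounding of the points of a Delzant polytope to its integer points, and prove Theorem \ref{general}. For reflexive polytopes that theorem only gives a bound of order about $n^4$. In Section 4 we prove Theorem \ref{main} by confining the errors of this rounding to a neighborhood of the codimension two faces. We end with the examples for Theorem \ref{lower}.

\section{Preliminaries}

All constants, including those implied by $O(\cdot)$, are absolute. Convex functions on a polytope are assumed to be continuous.

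The pair $(X_\Delta,L_\Delta^i)$ is Chow semistable if the closure of the orbit of its Chow form under the special linear group avoids the origin, and Chow polystable if this orbit is closed. For a convex function $f$ on $P=i\Delta$, put
\[
\Ch_i(f)=\sum_{z\in P\cap\Z^n}f(z)-\frac{E_\Delta(i)}{\vol(P)}\int_Pf\,dx .
\]

\begin{prop}[\cite{o2}, {\cite[Section 2]{llsw}}]\label{crit}
If $(X_\Delta,L_\Delta^i)$ is Chow semistable, then $\Ch_i(f)\ge0$ for all convex $f$. If $\Ch_i(f)\ge0$ for all convex $f$, with equality only for affine $f$, then $(X_\Delta,L_\Delta^i)$ is Chow polystable.
\end{prop}

The references use only envelopes of functions on $P\cap\Z^n$. This makes no difference, because replacing $f$ by the convex envelope of its values at integer points keeps the sum and does not decrease the integral.

The equality \eqref{bar} says that $\Ch_i$ vanishes on affine functions. In that case we may subtract from $f$ a supporting affine function at an interior point. Polystability implies semistability, which implies \eqref{bar} by Theorem \ref{ono}. Hence we have the following.

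\begin{prop}\label{reduce}
Let $x_1$ be an interior point of $i\Delta$. Suppose that $\Ch_i(f)>0$ for all convex $f\ge0$ with $f(x_1)=0$ and $f\not\equiv0$. Then the three conditions of Theorem \ref{main} are equivalent.
\end{prop}

A \emph{rounding} of a point $x$ is a finitely supported probability distribution $p(x,\cdot)$ on $\Z^n$ with mean $x$. If it is supported in the domain of a convex function $f$, then
\begin{equation}\label{jensen}
f(x)\le\sum_zp(x,z)f(z).
\end{equation}
To find roundings with small displacements we use the following theorem.

\begin{thm}[Reis--Rothvoss \cite{rr}]\label{RR}
Let $\Gamma$ be a lattice of full rank in an $m$-dimensional real vector space $V$, let $K\subset V$ be a convex body, and let $\kappa>0$. Suppose that $\vol(\pi K)\ge\kappa^d$ for all $1\le d\le m$ and all linear maps $\pi:V\to\R^d$ with $\pi(\Gamma)=\Z^d$. Then $\Gamma+\mu K=V$ for some $\mu=O(\kappa^{-1}\log^3(2m))$.
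\end{thm}

\section{Chow polystability of polarized toric manifolds}

In the next two statements $P=\{y_b\ge0,\ b=1,\dots,N\}$ is an integral Delzant polytope which satisfies \eqref{r} with $r=\rho$. If $\Delta$ satisfies \eqref{r}, we may take $P=i\Delta$ and $\rho=ir$.

We shall patch the multilinear interpolations attached to the vertices. The use of a partition of unity indexed by vertex cones in this problem is due to Lee and Yotsutani \cite{ly}. Here we need one whose derivatives are controlled by $N/\rho$.

\begin{lem}\label{vertex}
For every $x\in P$ there is a vertex $v$ such that $y_b(v)=0$ whenever $y_b(x)\le\rho/2$, and
\[
\sum_{b=1}^N\sum_{j=1}^n\frac{|\langle e_{v,j},u_b\rangle|}{y_b(x)+\rho}\le\frac{3N}{\rho}.
\]
\end{lem}

\begin{proof}
Let $I=\{b\mid y_b(x)\le\rho/2\}$. Put $h_b=y_b(x)$ for $b\in I$ and $h_b=0$ otherwise, and let $P'=\{y_b\ge h_b\text{ for all }b\}$. For a vertex $v$ of $P$, let $v'$ be the point at which $y_b=h_b$ for the $n$ facets through $v$. For any other $b$, \eqref{r} gives
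\[
y_b(v')\ge y_b(v)-\frac\rho2\sum_j|\langle e_{v,j},u_b\rangle|\ge\frac{y_b(v)+\rho}2>h_b .
\]
So $v'$ is a vertex of $P'$ with the same normal cone as $v$. These cones cover $\R^n$, so $P'$ has no other vertices.

Therefore $x$ is a convex combination of points $v'$ for which $y_b(v)=0$ for all $b\in I$. One of them satisfies $\sum_by_b(v')/(y_b(x)+\rho)\le N$. For this $v$, the sum $\sum_j|\langle e_{v,j},u_b\rangle|$ equals $1$ if $y_b(v)=0$, and is at most $y_b(v)/\rho\le2y_b(v')/\rho$ otherwise. The double sum is thus at most $(n+2N)/\rho$.
\end{proof}

For a point $z$ of a face $F$, let $c_F(z)$ be the codimension in $F$ of the smallest face containing $z$.

\begin{prop}\label{round}
There is a constant $C_1$ with the following property. Suppose that $\rho\ge3$ and $\varepsilon:=C_1N\rho^{-1}\log\rho\le1/2$. Let $F$ be $P$ or a facet of $P$. Then there is a measurable family of roundings $p(x,\cdot)$, $x\in F$, supported in $F$, such that:
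\begin{enumerate}
\item $\int_Fp(x,z)\,d\sigma(x)\le(1+\varepsilon)2^{-c_F(z)}$ for all $z\in F\cap\Z^n$, and this integral is at most $1+\varepsilon^2$ if $c_F(z)=0$;
\item if $p(x,z)>0$, then for each $b$ either $|y_b(x)-y_b(z)|<1$, or both $y_b(x)$ and $y_b(z)$ exceed $\rho/4$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\beta=40\log\rho$ and $\varphi(s)=\beta/(\pi\cosh\beta s)$. This is a probability density with $|(\log\varphi)'|\le\beta$ and $|(\log\varphi)''|\le\beta^2$. Put $\ell_b=\log(y_b+\rho)$, and for $t\in\R^N$ let
\[
\chi_t(x)=\prod_b\varphi(\ell_b(x)-t_b),\qquad
Q_t=\{x\in F\mid |\ell_b(x)-t_b|\le\tfrac1{20}\text{ for all }b\}.
\]
For $x\in F$ we have $\int\chi_t(x)\,dt=1$. The number $\mu=\int1_{Q_t}(x)\chi_t(x)\,dt$ does not depend on $x$, and $\mu\ge1-2N/\rho^2$.

When $Q_t\ne\emptyset$, choose a vertex $v(t)$ which satisfies Lemma \ref{vertex} for some $x_t\in Q_t$. The conditions are semialgebraic in $(e^{t_b})_b$, so $v(t)$ can be chosen measurably. It is a vertex of $F$. Let $e_j$ be the primitive edge vectors of $F$ at $v(t)$, and put
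\[
B_t=\Bigl\{\sum w_je_j\Bigm| |w_j|<1\Bigr\},\qquad
\Lambda_t\Bigl(\sum w_je_j\Bigr)=\prod_j(1-|w_j|)_+ .
\]
If $C_1$ is large, then $N/\rho$ is small. By Lemma \ref{vertex}, on $Q_t+2B_t$ each function $y_b+\rho$ is then at least $e^{-1/10}-6N/\rho\ge5/6$ times its value at $x_t$. Hence for $x\in Q_t+2B_t$ and $w\in B_t$,
\begin{equation}\label{local}
\sum_b\frac{|\langle w,u_b\rangle|}{y_b(x)+\rho}\le\frac{4N}\rho,
\qquad y_b(x)>\frac\rho4\ \text{ if }y_b(v(t))\neq0 .
\end{equation}

For integer points $z$ of the affine hull of $F$, define
\[
p(x,z)=\mu^{-1}\int1_{Q_t}(x)\chi_t(x)\Lambda_t(z-x)\,dt .
\]
The numbers $\Lambda_t(z-x)$ are the weights of multilinear interpolation, so $p(x,\cdot)$ is a rounding of $x$. Suppose that the integrand is nonzero. Then $|y_b(z)-y_b(x)|<1$ for the facets through $v(t)$, and \eqref{local} applies to the other facets. This proves (2). Since the $y_b(z)$ are integers, it also proves that $z\in F$.

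Now fix $z$. Only those $t$ with $z\in Q_t+B_t$ contribute to $p(\cdot,z)$. For such $t$ and for $w\in B_t$, let $h(s)=\log\chi_t(z+sw)$, $|s|\le1$. Put $\theta=4\beta N/\rho$. By \eqref{local} we have $|h'|\le\theta$ and $|h''|\le2\theta^2$. Therefore
\[
\chi_t(z+w)\le e^\theta\chi_t(z),\qquad
\frac{\chi_t(z+w)+\chi_t(z-w)}2\le(1+2\theta^2e^\theta)\chi_t(z).
\]
Every facet through $z$ passes through $v(t)$. So $\{w\mid z+w\in F\}$ has measure at most $2^{-c_F(z)}$ for the even probability density $\Lambda_t$. Integrating in $w$ and then in $t$, we bound the integral in (1) both by $\mu^{-1}e^\theta2^{-c_F(z)}$ and by $\mu^{-1}(1+2\theta^2e^\theta)$. Since $\theta=160\varepsilon/C_1$ and $\mu^{-1}\le1+\theta^2$, this gives (1) for large $C_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Apply Proposition \ref{round}, with $\rho=ir$, to $P=i\Delta$ and to its facets. Its hypotheses hold if $C$ is large. We claim that every convex $f\ge0$ satisfies
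\begin{equation}\label{EM}
(1-\varepsilon^2)\int_Pf\,dx+\Bigl(\frac12-\varepsilon\Bigr)\int_{\partial P}f\,d\sigma\le\sum_{z\in P\cap\Z^n}f(z).
\end{equation}
Indeed, insert \eqref{jensen} into each integral. An interior point gets weight at most $1-\varepsilon^4$. A point on exactly $c\ge1$ facets gets weight at most
\[
(1+\varepsilon)\bigl(2^{-c}+(\tfrac12-\varepsilon)c\,2^{1-c}\bigr)\le1-\varepsilon^2 .
\]

By Stanley's theorem \cite{st}, $E_\Delta(i)=\sum_{j=0}^nh_j\binom{i+n-j}n$ with $h_j\ge0$ and $\sum h_j=n!\vol(\Delta)$. Put $\xi_j=n(n+1-2j)/(2i)$, so that $|\xi_j|\le n^2/i\le1$. Then
\[
\frac{n!}{i^n}\binom{i+n-j}n=\prod_{l=1}^n\Bigl(1+\frac{l-j}i\Bigr)\le e^{\xi_j}\le1+\xi_j+\xi_j^2 .
\]
The second Ehrhart coefficient is $\sigma(\partial\Delta)/2$, so the mean of the $\xi_j$ with weights $h_j$ is $A/(2i)$. Hence $A\le2n^2$ and
\[
\frac{E_\Delta(i)}{\vol(P)}\le1+\frac A{2i}+\frac{n^4}{i^2}.
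\]

If moreover $f(ix_0)=0$, then \eqref{delta} gives $\int_{\partial P}f\,d\sigma\ge i^{-1}(A+\delta)\int_Pf\,dx$. Together with \eqref{EM} this yields
\[
\Ch_i(f)\ge\Bigl(\frac\delta{2i}-\frac{\varepsilon(A+\delta)}i-\varepsilon^2-\frac{n^4}{i^2}\Bigr)\int_Pf\,dx .
\]
The three negative terms are $O(\delta M(\log i)^2/i^2)$. So the bracket is positive for $i\ge CM(\log M)^2$, and Proposition \ref{reduce} applies.
\end{proof}

\section{Chow polystability of toric Fano manifolds}

Let $\Delta=\{\langle x,u_a\rangle\ge-1,\ a=1,\dots,N\}$ be a reflexive Delzant polytope. We use the norm $\|x\|=\max_a|\langle x,u_a\rangle|$, whose unit ball is $\Delta\cap(-\Delta)$. We first show that the lattice is fine with respect to this norm. The bound $N\le3n$ below, and the idea of obtaining it by counting incidences at levels zero and one, are Casagrande's \cite{ca}.

\begin{lem}\label{comb}
We have $N\le3n$, and \eqref{r} holds with $r=1/(3n)$. Moreover there is $B=O(\log n)$ with the following property. If $F$ is $\Delta$ or a facet, then some nonempty set $\mathcal G$ of vertices of $F$ satisfies
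\begin{equation}\label{avg}
\frac1{\#\mathcal G}\sum_{v\in\mathcal G}\Bigl(\sum_{j=1}^n\langle e_{v,j},u_a\rangle^2\Bigr)^{1/2}\le B\quad\text{for all }a .
\end{equation}
\end{lem}

\begin{proof}
Let $Y_a$ be the toric divisors. By the usual criterion at the vertices, \eqref{r} says that $L_\Delta+\sum h_aY_a$ is nef whenever all $|h_a|\le r$. The cone of curves is generated by the primitive relations
\[
u_{a_1}+\dots+u_{a_p}=\sum_b m_bu_b,
\]
in which $p\le n+1$ and the $m_b$ are nonnegative integers; see \cite{ba} and \cite[\S6.4]{cox}. Since $X_\Delta$ is Fano, $p-\sum m_b\ge1$. So the degree of $\sum(1+h_a)Y_a$ on such a relation is at least $1-(2n+1)\max|h_a|$. Thus $r=1/(3n)$ is admissible.

Every vertex satisfies $v=-\sum_je_{v,j}$. When this is summed over a set of vertices, the edges with both ends in the set cancel. In particular the sum of all vertices is zero. Fix $a$, write $y=y_a$, and let $\nu$ be the number of vertices. Then $y$ takes nonnegative integer values on the vertices, with mean $1$. Say that an edge \emph{crosses} an integer $k\ge1$ if $y<k$ at one end and $y\ge k$ at the other. Summing over the vertices with $y\ge k$, and writing $e$ for the primitive vector of an edge, we get
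\begin{equation}\label{cross}
\sum_{\text{edges crossing }k}|\langle e,u_a\rangle|=\sum_{y(v)\ge k}(y(v)-1)\le\nu .
\end{equation}

Since the mean is $1$, there are at least as many vertices with $y=0$ as with $y\ge2$. Each vertex with $y=1$ is adjacent to a vertex of $F_a$, and each vertex of $F_a$ has only one edge leaving $F_a$. So there are also at least as many vertices with $y=0$ as with $y=1$. Hence every facet contains at least $\nu/3$ vertices, and $N\le3n$.

Let $\mathcal G$ consist of the vertices of $F$ with $\sum_by_b(v)\le6N$. By Markov's inequality, $\#\mathcal G\ge\nu/6$. For $v\in\mathcal G$ put $t_j=|\langle e_{v,j},u_a\rangle|$ and $\bar y=y(v)+1\le19n$. The $j$-th edge at $v$ crosses at least $\min(t_j,\bar y)$ integers in $[1,2\bar y]$. Therefore
\[
Z(v):=\sum_jt_j\min(1,t_j/\bar y)\le2\sum_{k=1}^{38n}\frac1k\sum_{j\text{ crossing }k}t_j ,
\]
and \eqref{cross} gives $\sum_{v\in\mathcal G}Z(v)=O(\nu\log n)$. Finally,
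\[
\Bigl(\sum_jt_j^2\Bigr)^{1/2}\le\sum_{t_j>\bar y}t_j+\sum_{t_j\le\bar y}\frac{t_j^2}{\bar y}+\bar y=Z(v)+y(v)+1 .
\]
Averaging over $\mathcal G$ proves \eqref{avg}.
\end{proof}

\begin{lem}\label{cover}
There is an integer $D\ge\log n$ with $D=O((\log n)^{9/2})$ such that the following holds. If $V$ is $\R^n$ or one of the hyperplanes $u_a^\perp$, then $V\cap\Z^n$ has a measurable fundamental domain in $V$ on which $\|x\|\le D/2$.
\end{lem}

\begin{proof}
Let $F$ be $\Delta$ or $F_a$ respectively, and put $K=\{x\in V\mid\|x\|\le1\}$. Let $\pi:V\to\R^d$ be a linear map taking $V\cap\Z^n$ onto $\Z^d$. For $v\in\mathcal G$, let $A_v:\R^{\dim V}\to V$ send the standard basis to the primitive edge vectors of $F$ at $v$.

The integer matrix $\pi A_v$ has rank $d$. So the positive definite matrix $S_v=(\pi A_v(\pi A_v)^T)^{1/2}$ has determinant at least $1$. The map $U_v=(\pi A_v)^TS_v^{-1}$ is an isometric embedding, and $\pi A_vU_v=S_v$. Let $R:\R^d\to V$ be the average of $A_vU_v$ over $\mathcal G$. Minkowski's determinant inequality gives $\det(\pi R)\ge1$. By \eqref{avg}, each functional $\xi\mapsto\langle R\xi,u_b\rangle$ has Euclidean norm at most $B$.

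Put $\kappa=1/(B\sqrt{2\log(4N)})$, and let $\xi$ be a centered Gaussian vector with covariance $\kappa^2I$. Then $|\langle R\xi,u_b\rangle|>1$ has probability at most $1/(2N)$ for each $b$. So $R^{-1}(K)$ has probability at least $1/2$, and hence volume at least $(2\pi\kappa^2)^{d/2}/2\ge\kappa^d$. It follows that $\vol(\pi K)\ge\kappa^d$. By Theorem \ref{RR}, the lattice translates of $O((\log n)^{9/2})K$ cover $V$, so this body contains a measurable fundamental domain.
\end{proof}

Let $\Omega\subset\R^n$ and $\Omega_a\subset u_a^\perp$ be these domains. Put $\Lambda(w)=\vol(\Omega\cap(\Omega+w))$. This is an even probability density supported in $\|w\|\le D$. Moreover $z\mapsto\Lambda(z-x)$ is a rounding of $x$. To see this, take $U$ uniform in $\Omega$ and write $x+U=z+U'$ with $z\in\Z^n$ and $U'\in\Omega$. Then $z$ has law $\Lambda(z-x)$, and $U'$ is uniform in $\Omega$, so $\Ex z=x$. In the same way $\Omega_a$ gives a density $\Lambda_a$, which rounds within each hyperplane $\langle x,u_a\rangle=j$, $j\in\Z$.

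Let $W$ be a random vector with density $\Lambda$, and put $W_a=\langle W,u_a\rangle$. Since $W$ is symmetric and is uniformly distributed modulo $\Z^n$,
\begin{equation}\label{anti}
\Pr(W_b-W_a\le-\tfrac14)\ge\tfrac14\qquad(a\ne b).
\end{equation}

From now on we assume that
\begin{equation}\label{range}
i\ge C_2n^2D^5
\end{equation}
with a sufficiently large constant $C_2$. This follows from the hypothesis of Theorem \ref{main}. Put $P=i\Delta$ and $H=i/(n(n+1))$. For $x\in\R^n$, let $\tau(x)$ be the smallest of the $N$ numbers $i+\langle x,u_a\rangle$, and let $\gamma(x)$ be the second smallest minus the smallest. Thus $\{\tau=t\}=(i-t)\partial\Delta$. The function $\gamma$ is positively homogeneous, and it vanishes on the codimension two faces.

Let $f\ge0$ be a convex function on $P$ which attains its minimum at the origin. For $0\le t\le i$ put
\[
g_a(t)=\int_{(i-t)F_a}f\,d\sigma,\qquad g=\sum_ag_a,\qquad
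G(t)=\int_{\partial P}f\bigl((1-t/i)x\bigr)\,d\sigma .
\]
Then $g(t)=(1-t/i)^{n-1}G(t)$ and $\int_Pf\,dx=\int_0^ig\,dt$. Both factors of $g$ are nonnegative, convex and nonincreasing, and hence so is $g$. The same holds for each $g_a$.

The next lemma is the key estimate. It bounds the mass of $f$ near the codimension two faces by the radial growth of $f$.

\begin{lem}\label{ridge}
Let $0<T\le H/(320D)$ and $S_T=\{x\in\partial P\mid\gamma(x)\le4T\}$. Then
\[
\int_{S_T}f\,d\sigma\le G(0)-G(H)+\frac{6400\,TD^2}H\bigl(g(0)-g(H)\bigr).
\]
\end{lem}

\begin{proof}
Put $W'=20TW$, so that $\|W'\|\le R:=20TD\le H/16$. Let $\psi(t)=(t-H/4)_+-(t-3H/4)_+$. If $\psi(\tau(x))>0$, then $x-W'\in P$ and $f(x)\le\Ex f(x-W')$. A change of variables gives
\begin{equation}\label{shift}
\int_Pf(x)\psi(\tau(x))\,dx\le\int_Pf(x)\,\Ex\psi(\tau(x+W'))\,dx .
\end{equation}

Let $a$ and $b$ index the smallest and the second smallest of the numbers defining $\tau(x)$. We always have $\tau(x+W')\le\tau(x)+W'_a$. Suppose that $x$ lies in
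\[
Q=\{\gamma\le4T,\ 3H/8\le\tau\le5H/8\}.
\]
Then both sides lie in the interval where $\psi$ has slope one, and on the event in \eqref{anti} they differ by at least $T$. Thus for all $x\in P$,
\[
\Ex\psi(\tau(x+W'))\le\Ex\psi(\tau(x)+W'_a)-\tfrac T4\,1_Q(x).
\]
The function $\kappa_a(t)=\Ex(t+W'_a)_+-t_+$ is nonnegative and vanishes for $|t|\ge R$. Its integral is $\Ex (W_a')^2/2\le R^2/2$. So \eqref{shift} gives
\begin{align*}
\frac T4\int_Qf\,dx&\le\sum_a\int_0^ig_a(t)\bigl(\Ex\psi(t+W_a')-\psi(t)\bigr)\,dt\\
&=\sum_a\int_{-R}^R\kappa_a(t)\bigl(g_a(t+\tfrac H4)-g_a(t+\tfrac{3H}4)\bigr)\,dt
\le\frac{R^2}2\bigl(g(0)-g(H)\bigr).
\end{align*}

On the other hand, $Q$ contains $(1-t/i)S_T$ for $3H/8\le t\le5H/8$. Since $(1-H/i)^n\ge1/2$ and $f$ is nondecreasing along rays from the origin,
\[
\int_Qf\,dx\ge\frac H8\int_{S_T}f\bigl((1-H/i)x\bigr)\,d\sigma
\ge\frac H8\Bigl(\int_{S_T}f\,d\sigma-G(0)+G(H)\Bigr).
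\]
The two estimates prove the lemma.
\end{proof}

The case $f\equiv1$ lets us count integer points more accurately than in Section 3.

\begin{lem}\label{count}
$\displaystyle \frac{E_\Delta(i)}{\vol(P)}=1+\frac n{2i}+O\Bigl(\frac{D^4n^2}{i^2}\Bigr)$.
\end{lem}

\begin{proof}
Note that $\sigma(\partial P)=(n/i)\vol(P)$, and put $\omega=D^3(n/i)\sigma(\partial P)$. Lemma \ref{ridge} with $f\equiv1$ and $T=D$ gives $\sigma(S_D)=O(\omega)$. For $|t|\le2D$, dilation by $1-t/i$ multiplies areas by $1+O(nD/i)$. Hence
\begin{equation}\label{thin}
\sigma(\{\tau=t,\ \gamma\le3D\})=O(\omega)\qquad(|t|\le2D).
\end{equation}
Since $\sum_z\Lambda(z-x)=1$, we have
\[
E_\Delta(i)-\vol(P)=\sum_{z\in\Z^n}\bigl(1_P(z)-\Pr(z+W\in P)\bigr).
\]
Only points with $|\tau(z)|\le D$ contribute. For those with $\gamma(z)\le2D$, the disjoint tiles $z+\Omega$ lie in $\{|\tau|\le2D,\ \gamma\le3D\}$. By \eqref{thin} there are $O(D\omega)$ of them.

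Each remaining point lies on a single facet $(i-j)F_a$ with $|j|\le D$, and it contributes $q_a(j)=1_{\{j\ge0\}}-\Pr(j+W_a\ge0)$. Let $\nu_a(j)$ be the number of such points. Their tiles $z+\Omega_a$ lie in $(i-j)F_a$ and cover the part of it where $\gamma>3D$. So \eqref{thin} gives
\[
\sum_a|\nu_a(j)-\sigma(iF_a)|=O(\omega).
\]
As $W_a$ is symmetric and has no atoms, $q_a(0)=1/2$ and $q_a(-j)=-q_a(j)$ for $j\ne0$. Therefore $E_\Delta(i)-\vol(P)=\sigma(\partial P)/2+O(D\omega)$.
\end{proof}

We now fix
\[
s=100D^2,\qquad T=600sD,\qquad \eta=\frac1{100s}.
\]
By \eqref{range} we have $H\ge19200\,TD^2$ and $2s\le i/4$. For integers $0\le j\le2s$, Lemma \ref{comb} allows us to apply Proposition \ref{round} to $(i-j)\Delta$ with $\rho=i/(6n)$. Here $\varepsilon=O(n^2i^{-1}\log i)$. By \eqref{range} and $D\ge\log n$, we have $\rho/4>2T+2$ and $\varepsilon\le\eta/2$. In particular $\varepsilon+3D/T\le\eta$.

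\begin{lem}\label{facet}
Let $F=(i-j)F_a$, where $0\le j\le2s$ is an integer. Then
\[
g_a(j)-\eta\int_{F\cap\{\gamma\le3T\}}f\,d\sigma\le\sum_{z\in F\cap\Z^n}2^{-c_F(z)}f(z).
\]
\end{lem}

\begin{proof}
On $F$, the function $\gamma$ is the minimum of the defining functions of the other facets of $(i-j)\Delta$. Let $p$ be given by Proposition \ref{round}. By its property (2), if $p(x,z)>0$ and one of $\gamma(x),\gamma(z)$ is at most $2T+1$, then $|\gamma(x)-\gamma(z)|\le1$. Put $\lambda=\min(1,(\gamma/T-1)_+)$ and
\[
\tilde p(x,z)=\lambda(x)\Lambda_a(z-x)+(1-\lambda(x))p(x,z).
\]
Since $T>D$, the first term only involves points $z$ of the relative interior of $F$. So $\tilde p$ is a rounding supported in $F$. By \eqref{jensen}, it suffices to show that
\[
w(z):=\int_F\bigl(1-\eta1_{\{\gamma\le3T\}}(x)\bigr)\tilde p(x,z)\,d\sigma(x)\le2^{-c_F(z)}.
\]

If $\gamma(z)>2T+1$, then $c_F(z)=0$ and only the first term of $\tilde p$ contributes, so $w(z)\le1$. Otherwise every contributing $x$ has $\gamma(x)\le3T$ and $|\lambda(x)-\lambda(z)|\le D/T$. If $c_F(z)=0$, this gives
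\[
w(z)\le(1-\eta)\Bigl(\lambda(z)+\frac DT+(1+\varepsilon)\Bigl(1-\lambda(z)+\frac DT\Bigr)\Bigr)\le(1-\eta)(1+\eta).
\]
If $c_F(z)>0$, only the second term contributes, and $w(z)\le(1-\eta)(1+\varepsilon)2^{-c_F(z)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\ge0$ be convex on $P$ with $f(0)=0$. By Proposition \ref{reduce}, it is enough to prove
\begin{equation}\label{goal}
\Ch_i(f)\ge\frac1{4i}\int_Pf\,dx .
\end{equation}
We measure all errors by Donaldson's functional
\[
\cL=g(0)-\frac ni\int_Pf\,dx=\frac ni\int_0^i(1-t/i)^{n-1}\bigl(G(0)-G(t)\bigr)\,dt .
\]
From $G(t)\le(1-t/i)G(0)$ we get the standard radial estimate (cf.\ \cite{d2,zz})
\begin{equation}\label{radial}
\cL\ge\frac{g(0)}{n+1}\ge\frac1i\int_Pf\,dx .
\end{equation}
Restricting the integral for $\cL$ to $t\ge H$ gives $G(0)-G(H)\le2\cL$. Since $nH/i=1/(n+1)$, we obtain from this and from Lemma \ref{ridge} that
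\begin{equation}\label{three}
g(0)-g(H)\le2\cL+\frac{nH}ig(0)\le3\cL,\qquad\int_{S_T}f\,d\sigma\le3\cL .
\end{equation}

We round the inner polytope $\{\tau\ge s\}$ with $\Lambda$. As $s\ge D$, this gives
\begin{equation}\label{bulk}
\int_s^ig\,dt\le\sum_{z\in P\cap\Z^n}\Pr(\tau(z+W)\ge s)\,f(z).
\end{equation}
Put $\theta_a(j)=\Pr(j+W_a<s)$. This equals $1$ for $j\le s-D$ and $0$ for $j\ge s+D$. Multiply the inequality of Lemma \ref{facet} by $\theta_a(j)$, sum over all $a$ and $0\le j<2s$, and add \eqref{bulk}.

Consider an integer point $z$ with $\tau(z)=j$ which lies on exactly $c+1$ facets $(i-j)F_a$. Let $\theta$ be the largest of the corresponding numbers $\theta_a(j)$. The weight of $z$ in \eqref{bulk} is at most $1-\theta$, and the facets give it weight at most $(c+1)2^{-c}\theta\le\theta$. So its total weight is at most one. Also $\{\tau=j,\ \gamma\le3T\}\subset(1-j/i)S_T$ for $j<2s$, so the integral of $f$ over this set is at most $3\cL$ by \eqref{three}. We conclude that
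\begin{equation}\label{sum}
\sum_{z\in P\cap\Z^n}f(z)\ge\int_s^ig\,dt+\sum_a\sum_{j=0}^{2s-1}\theta_a(j)g_a(j)-6s\eta\cL .
\end{equation}

By symmetry, $\theta_a(s-l)+\theta_a(s+l)=1$. Using the trapezoid inequality for the convex function $g_a$, we find
\begin{align*}
\sum_j\theta_a(j)g_a(j)
&=\sum_{j=0}^{s-1}g_a(j)+\frac{g_a(s)}2-\sum_{l=1}^D\theta_a(s+l)\bigl(g_a(s-l)-g_a(s+l)\bigr)\\
&\ge\frac{g_a(0)}2+\int_0^sg_a\,dt-\frac D2\bigl(g_a(s-D)-g_a(s+D)\bigr).
\end{align*}
By the convexity of $g$ and \eqref{three},
\[
g(s-D)-g(s+D)\le\frac{2D}{s+D}\bigl(g(0)-g(s+D)\bigr)\le\frac{6D}s\cL .
\]
Since $3D^2/s+6s\eta<1/10$, the inequality \eqref{sum} becomes
\[
\sum_{z\in P\cap\Z^n}f(z)\ge\int_Pf\,dx+\frac{g(0)}2-\frac{\cL}{10}
=\Bigl(1+\frac n{2i}\Bigr)\int_Pf\,dx+\frac25\cL .
\]
Lemma \ref{count} and \eqref{range} give $E_\Delta(i)/\vol(P)\le1+n/(2i)+1/(10i)$. With \eqref{radial}, this proves \eqref{goal}.
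\end{proof}

We turn to examples. For positive integers $m$ and $d$, let $\Delta_{m,d}$ be the set of $(x,x',t)\in\R^m\times\R^m\times[0,2]$ such that all coordinates of $x$ and $x'$ are nonnegative and
\[
x_0:=1+dt-\sum_{l=1}^mx_l\ge0,\qquad x_0':=1+d(2-t)-\sum_{l=1}^mx'_l\ge0 .
\]
This is an integral Delzant polytope. Its toric manifold is the bundle $\mathbb P(\mathcal O(d,0)\oplus\mathcal O(0,d))$ over $\mathbb CP^m\times\mathbb CP^m$.

The permutations of $x_0,\dots,x_m$ and the involution $(x,x',t)\mapsto(x',x,2-t)$ are affine lattice automorphisms of $\Delta_{m,d}$ with a single common fixed point. Hence \eqref{bar} holds for all $i$. When $d=m$, this point is $(1,\dots,1)$, and every defining function equals $1$ there. So $\Delta_{m,m}$ is a translate of a reflexive polytope with barycenter at the origin, and its toric manifold is K\"ahler--Einstein by \cite{wz}.

The instability below is concentrated along a divisor, in the manner of Mumford's local obstructions \cite{mu}.

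\begin{prop}\label{example}
Let $d\ge m\ge50$ and $\Delta=\Delta_{m,d}$. Then $(X_\Delta,L_\Delta^i)$ is Chow unstable for $20\le i\le md/50$.
\end{prop}

\begin{proof}
Put $q=i(2d+1)$. The slice of $P=i\Delta$ at height $t\in[0,2i]$ is a product of two simplices, of volume
\[
V(t)=\frac{(i+dt)^m(q-dt)^m}{m!^2}.
\]
This function increases on $[0,i]$ and is symmetric about $t=i$. For integers $t$, the slice contains at least $V(t)$ integer points. Hence $\vol(P)\le2E_\Delta(i)$.

Let $f=(1-t)_+$ and $\mu=(m+1)/2\le0.51d$. By the inequality of arithmetic and geometric means,
\[
\Sigma:=\sum_{z\in P\cap\Z^{2m+1}}f(z)=\binom{i+m}m\binom{q+m}m\le\frac{(i+\mu)^m(q+\mu)^m}{m!^2}.
\]
For $4/5\le t\le1$ we have
\[
\log\frac{i+dt}{i+\mu}\ge\frac{0.29\,d}{i+d},\qquad
\log\frac{q+\mu}{q-dt}\le\frac{\mu+d}{q-d}\le\frac1i\le\frac{0.07\,d}{i+d}.
\]
Since $i+d\le md/25$, it follows that $V(t)\ge e^5\Sigma$ on this interval. Thus $\int_Pf\ge e^5\Sigma/50>2\Sigma$. So $\Ch_i(f)<0$, and Proposition \ref{crit} applies.
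\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $\Delta=\Delta_{m,m}$. We first treat the levels $i<20$, using $f=|t-i|$. The slice of $i\Delta$ at height $i+j$ contains
\[
\frac1{m!^2}\prod_{l=1}^m\bigl((i(m+1)+l)^2-m^2j^2\bigr)
\]
integer points. For $j\ne0$ this is at most $(1-1/1600)^m$ times the number for $j=0$. So the mean of $f$ over the integer points is exponentially small in $m$.

For the uniform measure on $i\Delta$, the density of $\xi=t-i$ on $[-i,i]$ is proportional to
\[
\Bigl(1-\frac{m^2\xi^2}{i^2(m+1)^2}\Bigr)^m .
\]
This expression is at most $1$, and it is at least $3/4$ for $|\xi|\le1/(2\sqrt m)$. So the density is $O(\sqrt m)$, and the mean of $f$ is at least a positive constant times $m^{-1/2}$. Hence $\Ch_i(f)<0$ for large $m$.

Together with Proposition \ref{example}, this proves instability for all $1\le i\le m^2/50$ when $m$ is large. This settles large odd $n=2m+1$. For $n=2m+2$ take the product with $[-1,1]$. This preserves \eqref{bar}, the K\"ahler--Einstein property, and both means of each function used above. For the finitely many remaining $n$, take $\mathbb CP^n$ and choose $c$ so small that $cn^2<1$.
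\end{proof}

\begin{rem}
The anticanonical embedding is already unstable for $\Delta_{5,5}$, in dimension $11$. The three slices contain $26208$, $213444$ and $26208$ integer points, so the discrete mean of $|t-1|$ is less than $1/5$. Its continuous mean is at least
\[
\frac65\cdot\frac{\int_0^{5/6}\xi(1-\xi^2)^5\,d\xi}{\int_0^1(1-\xi^2)^5\,d\xi}
=\frac{693}{2560}\Bigl(1-\Bigl(\frac{11}{36}\Bigr)^6\Bigr)>\frac14 .
\]
\end{rem}

\begin{rem}\label{nonfano}
Every K\"ahler class on the manifold of $\Delta_{m,d}$ contains an extremal metric \cite{hw}. For our polarization the Futaki character vanishes on the torus by symmetry, so this metric is cscK. Fixing $m$ and letting $d\to\infty$ in Proposition \ref{example}, we see that the threshold in Theorem \ref{general} cannot depend on the dimension alone. Here $N=2m+4$, and \eqref{r} holds with $r=1/(m+d+1)$. So instability persists up to a level comparable with $N/r$.
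\end{rem}

\begin{thebibliography}{99}
\bibitem{ba} V. V. Batyrev, On the classification of smooth projective toric varieties, Tohoku Math. J. 43 (1991), 569--585.
\bibitem{ca} C. Casagrande, The number of vertices of a Fano polytope, Ann. Inst. Fourier 56 (2006), 121--130.
\bibitem{cls} B. Chen, A.-M. Li and L. Sheng, Uniform K-stability for extremal metrics on toric varieties, J. Differential Equations 257 (2014), 1487--1500.
\bibitem{cox} D. Cox, J. Little and H. Schenck, Toric Varieties, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.
\bibitem{d1} S. K. Donaldson, Scalar curvature and projective embeddings, I, J. Differential Geom. 59 (2001), 479--522.
\bibitem{d2} S. K. Donaldson, Scalar curvature and stability of toric varieties, J. Differential Geom. 62 (2002), 289--349.
\bibitem{f1} A. Futaki, Asymptotic Chow semi-stability and integral invariants, Internat. J. Math. 15 (2004), 967--979.
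\bibitem{f2} A. Futaki, Asymptotic Chow polystability in K\"ahler geometry, arXiv:1105.4773.
\bibitem{hw} A. D. Hwang, On existence of K\"ahler metrics with constant scalar curvature, Osaka J. Math. 31 (1994), 561--595.
\bibitem{llsw} K.-L. Lee, Z. Li, J. Sturm and X. Wang, Asymptotic Chow stability of toric Del Pezzo surfaces, arXiv:1711.10099.
\bibitem{ly} K.-L. Lee and N. Yotsutani, Asymptotic Chow stability of uniformly K-stable toric varieties, arXiv:2405.06883.
\bibitem{lsy} C. Li, L. Sheng and Y. Yao, K-unstable toric varieties and secondary polytopes, arXiv:2610.05179.
\bibitem{ma} T. Mabuchi, An energy-theoretic approach to the Hitchin--Kobayashi correspondence for manifolds, I, Invent. Math. 159 (2005), 225--243.
\bibitem{mu} D. Mumford, Stability of projective varieties, Enseign. Math. 23 (1977), 39--110.
\bibitem{o1} H. Ono, A necessary condition for Chow semistability of polarized toric manifolds, J. Math. Soc. Japan 63 (2011); arXiv:1003.1553.
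\bibitem{o2} H. Ono, Algebro-geometric semistability of polarized toric manifolds, Asian J. Math. 17 (2013); arXiv:1009.0087.
\bibitem{osy} H. Ono, Y. Sano and N. Yotsutani, An example of asymptotically Chow unstable manifolds with constant scalar curvature, arXiv:0906.3836.
\bibitem{rr} V. Reis and T. Rothvoss, The subspace flatness conjecture and faster integer programming, Proc. FOCS 2023; arXiv:2303.14605.
\bibitem{st} R. P. Stanley, Decompositions of rational convex polytopes, Ann. Discrete Math. 6 (1980), 333--342.
\bibitem{wz} X.-J. Wang and X. Zhu, K\"ahler--Ricci solitons on toric manifolds with positive first Chern class, Adv. Math. 188 (2004), 87--103.
\bibitem{zz} B. Zhou and X. Zhu, Relative K-stability and modified K-energy on toric manifolds, Adv. Math. 219 (2008), 1327--1362.
\end{thebibliography}

\end{document}
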